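\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathop{\mathrm{Im}}}

\begin{document}

\title{On exact Tsallis distributions from arbitrary multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All multiplicative white noises, Gaussian or with sign-preserving jumps,
for which the linear Langevin equation can have an exactly Tsallis
stationary distribution are determined. A single inequality is necessary
and sufficient, and the required additive noise is found explicitly. The
same criterion holds for a wide class of quasi-power laws and for the
relativistic Tsallis distribution with any mass, in any dimension.
\end{abstract}

\section*{Introduction}

Momentum spectra in high energy collisions are roughly exponential at
small $p$ and fall as a power at large $p$. Both regimes are described by
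the Tsallis distribution,
\begin{equation}
f(p)\propto\left[1+\frac{p}{nT}\right]^{-n},\qquad p>0,\qquad
n=\frac{1}{q-1}>1. \label{eq:T}
\end{equation}
A nonthermal mechanism often proposed for it is the Langevin equation with
a multiplicative noise $\gamma$ and an additive noise $\xi$,
\begin{equation}
\frac{dp}{dt}+\gamma(t)p=\xi(t). \label{eq:L}
\end{equation}
Independent Gaussian noises give a Tsallis distribution in $p^2$
\cite{BP,AT}. Wilk and W\l odarczyk \cite{WW} (see also \cite{WWrev})
obtained Eq.~(\ref{eq:T}) itself from the Fokker-Planck equation for
correlated Gaussian noises, with $n=2+E(\gamma)/Var(\gamma)$. For
non-Gaussian noises the theory of Kesten and Goldie \cite{KG} explains the
power-like tail, but does not give the rest of the spectrum.

The question addressed here is the following: given $\gamma$, is there a
$\xi$ for which the \emph{whole} stationary distribution has a prescribed
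form? For constant $\gamma$ the answer is given by the classical theory of
self-decomposable laws \cite{Sato}. For fluctuating $\gamma$ a number of
solvable examples is known \cite{GP}. The closest general work is that of
Behme, Lindner and Maejima \cite{BLM} and of Behme \cite{Behme}. For
independent noises they reduced the question to deciding whether a certain
expression, $A\phi/\phi$ below, is a Bernstein function. They derived from
this various conditions, and analyzed positive stable laws for Gaussian
$\gamma$. The test still has to be carried out for each distribution and
each noise, and the expression contains terms of opposite signs. To my
knowledge it has not been decided for Eq.~(\ref{eq:T}) and a general
$\gamma$.

Below the question is settled for all such noises at once, for
Eq.~(\ref{eq:T}) and for an infinite-dimensional class of densities which
contains it. It is also determined for which of these densities a
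correlation between the two noises can be unavoidable.

\section*{Noises leading to Tsallis distribution}

{\bf Two Gaussian noises.} It is useful to see first why $\xi$ has to be
non-Gaussian. The stationary Fokker-Planck equation used in \cite{WW} is
$(K_2f)'=K_1f$, where
\begin{equation}
K_1=E(\xi)-E(\gamma)p,\qquad
K_2=Var(\xi)-2Cov(\xi,\gamma)p+Var(\gamma)p^2. \label{eq:K}
\end{equation}
For Eq.~(\ref{eq:T}) it reads $(p+nT)(K_2'-K_1)=nK_2$, so that
$K_2(-nT)=0$. Since $K_2$ is the variance of $\xi-p\gamma$, it is
nonnegative for all real $p$, and this root is double. Hence
$K_2=Var(\gamma)(p+nT)^2$ and $K_1=(2-n)Var(\gamma)(p+nT)$. This confirms
the value of $n$ found in \cite{WW}, but it also forces $\xi=-nT\gamma$.
Then $p+nT$ is a geometric Brownian motion which tends to zero, and $p$
leaves the positive axis. With Gaussian noises Eq.~(\ref{eq:T}) therefore
requires perfect anticorrelation and, in addition, a reflecting wall at
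$p=0$. Neither will be needed in what follows.

\medskip
{\bf General white noise.} Let the time integrals of $\gamma$ and $\xi$
form a two-dimensional L\'evy process, i.e., a process with stationary
independent increments. Equation~(\ref{eq:L}) is understood in the It\^o
sense, and $\Xi_t$ denotes the integral of $\xi$. Let $G_t$ be the
solution for $\xi=0$ with $G_0=1$. The only assumptions are that $\gamma$
is not identically zero and that $G_t$ stays positive. Then $\ln G_t$ is
an arbitrary nonzero L\'evy process, and $E(G_t^s)=e^{t\kappa(s)}$ with
\cite{Sato}
\begin{equation}
\kappa(s)=bs+\frac{\sigma^2}{2}s^2+
\int\Pi(dr)\left[r^s-1-s\,\ell(r)\right]\ \in\ (-\infty,\infty].
\label{eq:kappa}
\end{equation}
Here $\Pi(dr)$ is the rate of jumps $p\to rp$, it satisfies
$\int\min(1,\ln^2r)\,\Pi(dr)<\infty$, and $\ell(r)$ equals $\ln r$ for
$|\ln r|\le1$ and zero otherwise.

By time reversal of the noises \cite{BLMa}, the solution $p_t$ has the
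same distribution as $G_tp_0+I_t$, where $I_t=\int_0^tG_{s-}\,d\Xi_s$.
The distribution of a variable $X$, taken independent of the noises, is
thus stationary if and only if
\begin{equation}
X\stackrel{d}{=}G_tX+I_t\qquad\text{for all }t>0. \label{eq:stat}
\end{equation}

Call a positive probability density $f$ on $(0,\infty)$ a
\emph{quasi-power law of index} $a>0$ if
\begin{equation}
S(p)\equiv\frac{pf'(p)}{f(p)}+1+a=\int_{[0,\infty)}\frac{\rho(d\tau)}{p+\tau}
\label{eq:class}
\end{equation}
for some positive measure $\rho$. Since $S$ decreases to zero, the
logarithmic slope of $f$ tends to $-1-a$, and the moments of order
$0<s<a$ are finite. The Tsallis distribution with a phase space factor,
$p^{d-1}(1+p/nT)^{-n}$ with $0<d<n$, has $S=n^2T/(p+nT)$ and $a=n-d$.
Equation~(\ref{eq:T}) is the case $d=1$. The main result is the following.

\medskip
{\bf Criterion.} {\it Let $f$ be a quasi-power law of index $a$.
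\begin{enumerate}
\item[(a)] For a given multiplicative noise, an additive noise (possibly
correlated with it) which makes $f$ stationary exists if and only if
\begin{equation}
\kappa(a)\le0. \label{eq:crit}
\end{equation}
Every initial distribution then converges to $f$.
\item[(b)] Suppose that Eq.~(\ref{eq:crit}) holds, and that either $f$ is
nonincreasing or there are no jumps with $r<1$. Then the additive noise
can be chosen independent of the multiplicative one, and such a choice is
unique in law.
\item[(c)] If $f$ is not nonincreasing, there are multiplicative noises
with $\kappa(a)<0$ for which no independent additive noise makes $f$
stationary.
\end{enumerate}}

In particular, Eq.~(\ref{eq:T}) is attainable exactly when
$\kappa(n-1)\le0$, and it never requires correlated noises.

Two groups of known facts will be used in the proof.

(F1) \cite{SSV} A \emph{Bernstein function} has the form
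$\psi(u)=c_0+c_1u+\int(1-e^{-ux})\nu(dx)$ with $c_0,c_1,\nu\ge0$. Those
with $\psi(0+)=0$ are exactly the exponents of nondecreasing L\'evy
processes, $E(e^{-u\Xi_t})=e^{-t\psi(u)}$, and $\nu(dx)$ is the rate of
kicks of size $x$. If $\nu$ has a density which is a mixture of
exponentials, $\psi$ is called \emph{complete Bernstein} (CB). A function
is CB if and only if it is nonnegative on $(0,\infty)$ and extends
analytically to $\mathbb{C}\setminus(-\infty,0]$ with $\im\psi(z)\ge0$ for
$\im z>0$. Both classes are closed under positive mixtures and pointwise
limits, whenever these are finite.

(F2) \cite{Bond} A probability density is called hyperbolically completely
monotone (HCM) if it is a pointwise limit of functions
\begin{equation}
C\,p^{\beta-1}\prod_{i}(p+\tau_i)^{-n_i},\qquad \tau_i,n_i>0,
\label{eq:prod}
\end{equation}
with finitely many factors. The Laplace transform of such a density equals
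$\exp[-c_1u-\int\ln(1+u/w)\,\eta(dw)]$ with $c_1\ge0$ and a positive
measure $\eta$ on $(0,\infty)$. In particular, it has no zeros in
$\mathbb{C}\setminus(-\infty,0]$. Quasi-power laws are HCM, as the
approximation used below shows.

\medskip
{\bf Necessity.} Suppose that $f$ is stationary. The variable $X$ in
Eq.~(\ref{eq:stat}) is positive and takes arbitrarily small values, so
$I_t\ge0$ almost surely. An increment $I_{t+s}-I_t$ is $G_t$ times a copy
of $I_s$. Hence $I_t$ is nondecreasing, and so is $\Xi_t$. For $0<s<a$,
Eq.~(\ref{eq:stat}) gives $E(X^s)\ge E(G_1^s)E(X^s)$, i.e.,
$\kappa(s)\le0$. Fatou's lemma then yields Eq.~(\ref{eq:crit}).

Moreover, Eq.~(\ref{eq:crit}) and convexity imply $\kappa(s)<0$ for
$0<s<a$, because $\ln G$ is not identically zero. Thus $G_t\to0$ in
probability. Two solutions driven by the same noises differ by
$G_t(p_0-p_0')$, which proves the convergence stated in (a).

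\medskip
{\bf Stationarity condition.} Let $\phi(u)=\int_0^\infty e^{-up}f(p)\,dp$
and $\theta=u\,d/du$. Consider an additive noise made of two parts. The
first is nondecreasing, independent of $\gamma$, and has exponent $\psi$.
The second attaches to each jump $p\to rp$ a nonnegative kick with Laplace
transform $k_r(u)$, where $\int(1-k_r(u))\Pi(dr)<\infty$. Independent
noises correspond to $k_r\equiv1$. By It\^o's formula, the bounded process
$Y_t=e^{-uI_t}\phi(uG_t)$ has drift $e^{-uI_t}h(uG_t)$, where
\begin{align}
h(u)&=A\phi(u)-\psi(u)\phi(u)-\int\Pi(dr)\,[1-k_r(u)]\,\phi(ru),
\label{eq:h}\\
A\phi(u)&=b\,\theta\phi(u)+\frac{\sigma^2}{2}\theta^2\phi(u)+
\int\Pi(dr)\left[\phi(ru)-\phi(u)-\ell(r)\,\theta\phi(u)\right].
\label{eq:A}
\end{align}
If $h\equiv0$, then $Y_t$ is a martingale, and for every finite stopping
time $t_*$
\begin{equation}
\phi(u)=E\left[e^{-uI_{t_*}}\phi(uG_{t_*})\right]. \label{eq:stop}
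\end{equation}
For constant $t_*$ this is Eq.~(\ref{eq:stat}). Conversely,
Eq.~(\ref{eq:stat}) and the independence of increments make $Y_t$ a
martingale, so that $h\equiv0$. For independent noises one must therefore
have $\psi=A\phi/\phi$. This is the relation of \cite{BLM,Behme}, and it
gives the uniqueness in (b). Note that $\theta\phi$ and $\theta^2\phi$ are
bounded and vanish as $u\to0$, so $A\phi(0+)=0$ by dominated convergence.

The first new step is to regroup $A\phi/\phi$. Define
\begin{equation}
B=-\frac{\theta\phi}{\phi},\qquad
D_r(u)=\frac{\phi(ru)}{\phi(u)}-1+\frac{r^a-1}{a}B(u),\qquad
D_*=\lim_{r\to1}\frac{D_r}{\ln^2r}=\frac{\theta^2\phi-a\,\theta\phi}{2\phi}.
\label{eq:D}
\end{equation}
When $\kappa(a)$ is finite, Eqs.~(\ref{eq:kappa}) and (\ref{eq:A}) give
\begin{equation}
\frac{A\phi}{\phi}=-\frac{\kappa(a)}{a}\,B+\sigma^2D_*+\int\Pi(dr)\,D_r,
\label{eq:split}
\end{equation}
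with an absolutely convergent integral. Under Eq.~(\ref{eq:crit}) all the
weights are nonnegative, and $B$ is CB by (F2). Part (b) will therefore
follow, with a CB function $\psi$, from the following statement.

\smallskip
\noindent($\ast$) {\it The function $D_r$ is CB for every $r>1$, and hence
so is $D_*$. If $f$ is nonincreasing, $D_r$ is CB also for $r<1$.}

\medskip
{\bf Positivity on the cut.} To prove ($\ast$), take first $f$ of the form
(\ref{eq:prod}), with $\beta>0$ and $\sum n_i=a+\beta$. Such an $f$ is
nonincreasing exactly when $\beta\le1$.

For $0\le\arg z\le\pi$ the Laplace integral can be taken along the ray
$\arg p=-\frac34\arg z$, on which $|f(p)|\le Cf(|p|)$ and
$|\arg(zp)|\le\pi/4$. This shows that $\phi$ continues analytically across
the negative axis from above. It also shows that, uniformly in $\arg z$,
\begin{equation}
\phi\to1,\quad\theta\phi\to0\quad(z\to0);\qquad
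\phi\sim Cz^{-\beta},\quad\theta\phi\sim-\beta Cz^{-\beta}\quad(z\to\infty).
\label{eq:asym}
\end{equation}
(The letter $C$ stands for various positive constants.)

Next consider the product of two Laplace transforms. This device underlies
Bondesson's proof of (F2) \cite{Bond}; see also \cite{Kloster}. Here the
product is needed at two \emph{different} points of the cut, with its
dependence on $a$ made explicit. Since
$(p+\tau)(p'+\tau)=\tau(p+p'+\tau+pp'/\tau)$, Feynman parametrization
gives
\begin{equation}
f(p)f(p')=C(pp')^{\beta-1}\left\langle\int_0^\infty ds\,s^{a+\beta-1}
e^{-s(p+p'+P+Qpp')}\right\rangle . \label{eq:feyn}
\end{equation}
Here $P=\sum\alpha_i\tau_i$, $Q=\sum\alpha_i/\tau_i$, and the brackets
denote the average over the simplex $\alpha_i\ge0$, $\sum\alpha_i=1$, with
weight $\prod\alpha_i^{n_i-1}$. By the Cauchy-Schwarz inequality,
\begin{equation}
PQ\ge1. \label{eq:PQ}
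\end{equation}
Multiply Eq.~(\ref{eq:feyn}) by $e^{-zp-z'p'}$ with $z,z'>0$, integrate
over $p'$, and substitute $p=v/(s+z)$ in the integral over $p$. The result
is
\begin{equation}
\phi(z)\phi(z')=C\left\langle Q^{-\beta}\int_0^\infty ds\,s^{a-1}e^{-sP}
H(\zeta)\right\rangle,\qquad \zeta=\frac{(s+z)(s+z')}{sQ},
\label{eq:two}
\end{equation}
where
\begin{equation}
H(\zeta)=\int_0^\infty\frac{v^{\beta-1}e^{-v}\,dv}{(\zeta+v)^{\beta}}
=\Gamma(\beta)\,U(\beta,1,\zeta)=-M(\beta,1,\zeta)\ln\zeta+H_0(\zeta).
\label{eq:H}
\end{equation}
The functions $M$ and $U$ are those of Kummer and Tricomi, $H_0$ is entire
and real on the real axis, and $H(\zeta)=O(|\zeta|^{-\beta})$ at infinity
for $|\arg\zeta|\le\pi$ (Eqs.~13.2.9 and 13.7.3 of \cite{NIST}). In this
sector one therefore has $|H(\zeta)|\le C\max(1,\ln(1/|\zeta|))$.

For $\im z>0>\im z'$, and also when both real parts are positive, one has
$|\arg\zeta|<\pi$. So Eq.~(\ref{eq:two}) extends to these regions by
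analytic continuation. Let $z\to-rw+i0$ and $z'\to-w-i0$, with $w>0$.
Since $|\zeta|\ge|s-rw||s-w|/(sQ)$ along vertical approaches, the limit
may be taken under the integral. It is real unless $s$ lies between $rw$
and $w$. There $\arg\zeta\to-\pi$ if $r<1$, and $\arg\zeta\to+\pi$ if
$r>1$. Writing from now on $z=-w+i0$, one finds
\begin{equation}
\im\left[\phi(rz)\overline{\phi(z)}\right]
=C_1\left\langle Q^{-\beta}\int_{rw}^{w}ds\,s^{a-1}e^{-sP}M(\beta,1,-x)
\right\rangle,\qquad x=\frac{(s-rw)(w-s)}{sQ}\ge0, \label{eq:cut}
\end{equation}
with $C_1>0$ and an oriented integral. Differentiation at $r=1$ gives
\begin{equation}
-\im\left[\theta\phi(z)\overline{\phi(z)}\right]
=C_1w^a\left\langle Q^{-\beta}e^{-wP}\right\rangle>0. \label{eq:wr}
\end{equation}
Thus $\phi$ has no zeros on the cut either, and the left side of
Eq.~(\ref{eq:wr}) is $|\phi|^2\im B$. Using
$(1-r^a)w^a/a=\int_{rw}^ws^{a-1}ds$, the last two equations combine into
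\begin{equation}
|\phi(z)|^2\im D_r(z)=C_1\left\langle Q^{-\beta}\int_{rw}^{w}ds\,s^{a-1}
\left[e^{-sP}M(\beta,1,-x)-e^{-wP}\right]\right\rangle . \label{eq:key}
\end{equation}

For $r>1$ one has $s\ge w$, and
\[
M(\beta,1,-x)=\frac{1}{\Gamma(\beta)}\int_0^\infty v^{\beta-1}e^{-v}
J_0\left(2\sqrt{xv}\right)dv\le1 .
\]
The square bracket is then nonpositive and the integral runs backwards, so
$\im D_r\ge0$.

For $r<1$ and $\beta\le1$, Kummer's transformation gives
$M(\beta,1,-x)=e^{-x}M(1-\beta,1,x)\ge e^{-x}$. By Eq.~(\ref{eq:PQ}),
$x\le(w-s)/Q\le P(w-s)$. The square bracket is now nonnegative, and again
$\im D_r\ge0$.

By (F2) and Eqs.~(\ref{eq:asym}) and (\ref{eq:wr}), $D_r$ is analytic in
the upper half-plane, and bounded and continuous on its closure. Its
imaginary part vanishes on the positive axis and, in both cases above, is
nonnegative on the negative axis. By the maximum principle it is
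nonnegative in the whole half-plane. Hence $D_r$ is nondecreasing on
$(0,\infty)$, and it is nonnegative there because $D_r(0)=0$. By (F1) it
is CB.

It remains to pass to a general $\rho$ in Eq.~(\ref{eq:class}). Move the
mass of each interval $[(j-1)/N,j/N)$, $1\le j\le N^2$, to its right end,
and discard the rest. This gives nonincreasing functions $S_N\le S$ with
$S_N\to S$. The corresponding solutions $f_N$ of Eq.~(\ref{eq:class}) with
$f_N(1)=f(1)$ have the form (\ref{eq:prod}), with the same $a$, and tend
to $f$ pointwise. They are nonincreasing if $f$ is, because then
$S_N\le S\le1+a$. Integrability of $f$ at zero forces $S(p_1)>a$ for some
$p_1$, while $S(p_2)<a$ for large $p_2$. Hence, for some $\delta>0$ and
all large $N$, one has $f_N\le C\min(p^{-1+\delta},p^{-1-\delta})$. The
normalized $f_N$ thus converge to $f$ in $L^1$, and their functions $D_r$
converge pointwise. By (F1) this proves ($\ast$), and with it part (b).

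\medskip
{\bf Correlated noises.} To finish (a) one must treat the jumps with $r<1$
for general $f$. Suitable kicks $k_r$ can be extracted from the Gaussian
case, which has just been solved, by stopping at a two-sided exit time.
The idea is borrowed from Skorokhod's embedding \cite{Sk}.

Fix $r<1$ and take the auxiliary noise $\tilde G_t=\exp(W_t-at/2)$, with
$W$ a standard Brownian motion. For it $\tilde\kappa(a)=0$. Supply it with
the additive noise given by (b), and stop when $\tilde G$ leaves the
interval $(r,1+\epsilon)$. Since $\tilde G^a$ is a martingale, the ratio
of the probabilities of the upper and the lower exit is
$\omega=(1-r^a)/[(1+\epsilon)^a-1]$. Let $k^+$ and $k^-$ be the Laplace
transforms of $\tilde I$ at the exit time, conditioned on these two
events. Equation~(\ref{eq:stop}) can be rearranged into
\begin{equation}
k^-(u)\frac{\phi(ru)}{\phi(u)}-1+
\omega\,k^+(u)\left[\frac{\phi((1+\epsilon)u)}{\phi(u)}-1\right]
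=\omega\left[1-k^+(u)\right]. \label{eq:exit}
\end{equation}
The right side is a Bernstein function. As $\epsilon\to0$, the left side
stays bounded while $\omega\to\infty$. Hence $k^+\to1$, and the last term
on the left tends to $(r^a-1)B/a$. By Helly's theorem, $k^-$ tends along a
subsequence to the Laplace transform $k_r$ of a measure on $[0,\infty)$ of
mass at most one. It follows that
\begin{equation}
\tilde D_r(u)=D_r(u)-[1-k_r(u)]\frac{\phi(ru)}{\phi(u)} \label{eq:Dt}
\end{equation}
is a Bernstein function. Since $\phi(ru)\ge\phi(u)$, its nonnegativity
implies
\begin{equation}
0\le\tilde D_r\le D_r,\qquad 0\le1-k_r\le D_r . \label{eq:bounds}
\end{equation}
As $D_r(0+)=0$, the limiting measure has mass one.

The measure can be chosen as a Borel function of $r$. Indeed, measures of
mass at most one form a compact metrizable space in the vague topology.
The pairs of $r$ and a measure for which Eq.~(\ref{eq:Dt}) is a Bernstein
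function form a closed set with nonempty compact sections, and such a set
has a Borel selection \cite{KRN}.

Put $k_r\equiv1$ for $r>1$. By Eq.~(\ref{eq:bounds}) the integral
$\int(1-k_r)\Pi(dr)$ is finite, and
\begin{equation}
\psi=-\frac{\kappa(a)}{a}B+\sigma^2D_*+\int_{r>1}\Pi(dr)D_r
+\int_{r<1}\Pi(dr)\tilde D_r
\end{equation}
is a Bernstein function. It does not exceed $A\phi/\phi$, so $\psi(0+)=0$.
By Eq.~(\ref{eq:split}) these $\psi$ and $k_r$ give $h\equiv0$ in
Eq.~(\ref{eq:h}). This completes the proof of (a).

For (c), suppose that $f$ is not nonincreasing. Then $S(0+)>1+a$, so
$f(0+)=0$ and $u\phi(u)\to0$ as $u\to\infty$. Choose $u_0>1$ with
$1/\phi(u_0)-1>u_0/\phi(1)$. Let the multiplicative noise consist only of
jumps by a fixed factor $r<1$, at unit rate, so that $\kappa(a)=r^a-1<0$.
An independent additive noise would have $\psi(u)=\phi(ru)/\phi(u)-1$.
Bernstein functions are concave and nonnegative, so
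$\psi(u_0)\le u_0\psi(1)\le u_0/\phi(1)$. For sufficiently small $r$ this
contradicts the choice of $u_0$. The Criterion is proved.

\medskip
{\bf Explicit noise and effective temperature.} For Eq.~(\ref{eq:T}), in
units where $nT=1$, one has $a=n-1$, $\beta=P=Q=1$, $M(1,1,-x)=e^{-x}$ and
\begin{equation}
\phi(u)=\frac{1}{\Gamma(a)}\int_0^\infty\frac{w^ae^{-w}}{u+w}\,dw,\qquad
B=\frac{a}{\phi}-a-u,\qquad D_*=\frac{u}{2}(1-B). \label{eq:phiT}
\end{equation}
The last two identities follow from $\theta\phi=(a+u)\phi-a$. Comparison
with Eq.~(\ref{eq:wr}) gives $C_1=\pi a/\Gamma(a)$. The functions $B$,
$D_*$ and $D_r$ are bounded, so the independent additive noise has no
drift and consists of positive kicks only. Their rate is $\nu(x)dx$, with
$\nu(x)=\pi^{-1}\int_0^\infty e^{-wx}\im\psi(-w+i0)\,dw$ by Stieltjes
inversion, applied term by term. Equations~(\ref{eq:split}) and
(\ref{eq:key}), with $s=wv$, yield
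\begin{align}
\nu(x)&=\frac{a}{\Gamma(a)}\int_0^\infty
\frac{w^ae^{-w(1+x)}}{|\phi(-w+i0)|^2}\,\Omega(w)\,dw, \label{eq:nu}\\
\Omega(w)&=-\frac{\kappa(a)}{a}+\frac{\sigma^2w}{2}+
\int\Pi(dr)\int_r^1dv\,v^{a-1}\left[e^{rw(1-v)/v}-1\right]. \nonumber
\end{align}

For Gaussian $\gamma$, in the convention of Eq.~(\ref{eq:K}),
$\sigma^2=2Var(\gamma)$ and $\kappa(s)=-sE(\gamma)+s(s-1)Var(\gamma)$.
Condition (\ref{eq:crit}) becomes
\begin{equation}
n\le2+\frac{E(\gamma)}{Var(\gamma)}. \label{eq:nG}
\end{equation}
The value found in \cite{WW} is thus the largest one attainable with any
additive white noise. Since $B\to1$ and $D_*\to(a+1)/2$ as $u\to\infty$,
the required $\xi$ is a shot noise with finite total rate
$\psi(\infty)=E(\gamma)+2Var(\gamma)$. At equality in Eq.~(\ref{eq:nG})
one has $\Omega\propto w$, and Eq.~(\ref{eq:nu}) gives
$\nu(x)\sim Cx^{-n-1}$ for large $x$. The kicks then fall off faster than
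the spectrum, whose tail is produced by the multiplicative noise. For
strict inequality $\nu(x)\sim Cx^{-n}$, and the tail is inherited from the
kicks.

Return now to ordinary units and to arbitrary noises, correlated or not,
for which Eq.~(\ref{eq:T}) is stationary. If $n>2$, then
$E(\gamma)=-\kappa(1)>0$, and averaging Eq.~(\ref{eq:stat}) gives
$E(X)=E(\xi)/E(\gamma)$. Since $E(X)=nT/(n-2)$,
\begin{equation}
T=(3-2q)\,\frac{E(\xi)}{E(\gamma)}. \label{eq:Teff}
\end{equation}
In the absence of a wall, the effective temperature at fixed mean values
of the noises is therefore exactly linear in $q$, and does not involve
their covariance.

\medskip
{\bf Relativistic Tsallis distribution.} Let now $\mathbf p$ and the
additive noise in Eq.~(\ref{eq:L}) be vectors in $\mathbb{R}^d$, with
$\gamma$ still a scalar. Consider
\begin{equation}
F(\mathbf p)\propto\left[1+\frac{E_p-\mu}{nT}\right]^{-n},\qquad
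E_p=\sqrt{m^2+\mathbf p^2},\qquad m\ge0,\quad n>d,\quad\mu<nT.
\label{eq:rel}
\end{equation}
For $d=2$ the energy $E_p$ is the transverse mass. {\it An additive noise
which makes $F$ stationary exists if and only if $\kappa(n-d)\le0$. It can
be chosen isotropic and, if there are no jumps with $r<1$, independent of
$\gamma$.}

For necessity, note that $F$ is radially decreasing. A shift cannot
increase the probability which such a density gives to a ball centered at
the origin \cite{And}. Conditioning on the noises in Eq.~(\ref{eq:stat}),
one obtains $E(|\mathbf X|^s)\ge E(G_1^s)E(|\mathbf X|^s)$ for $0<s<n-d$,
and concludes as before.

For sufficiency, put $c=nT-\mu>0$ and use
\[
(c+E_p)^{-n}=\frac{1}{\Gamma(n)}\int_0^\infty x^{n-1}e^{-x(c+E_p)}dx,\qquad
e^{-xE_p}=\frac{x}{\sqrt{2\pi}}\int_0^\infty\frac{dv}{\sqrt v}\,
e^{-x^2v/2-E_p^2/(2v)} .
\]
They show that $F$ is a mixture of centered isotropic Gaussians, whose
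variance $V$ has the density
\begin{equation}
g(v)\propto v^{(d-1)/2}e^{-m^2/(2v)}\Lambda(v),\qquad
\Lambda(v)=\int_0^\infty x^ne^{-cx-vx^2/2}\,dx .
\end{equation}
Up to a constant, $\Lambda$ is the Laplace transform of
$y^{(n-1)/2}e^{-c\sqrt{2y}}$. This function is HCM, because
$\sqrt y=(2\pi)^{-1}\int_0^\infty\tau^{-1/2}\ln(1+y/\tau)\,d\tau$. By
(F2), $-v\Lambda'/\Lambda=c_1v+\int v(v+w)^{-1}\eta(dw)$. Rescaling $x$ by
$\sqrt v$ shows that the left side tends to $(n+1)/2$ as $v\to\infty$.
Hence $c_1=0$, the mass of $\eta$ is $(n+1)/2$, and
\begin{equation}
\frac{vg'(v)}{g(v)}+1+\frac{n-d}{2}=\frac{m^2}{2v}+\int\frac{w\,\eta(dw)}{v+w}.
\end{equation}
So $g$ is a quasi-power law of index $(n-d)/2$.

Apply the Criterion to $g$ and to the multiplier $G_t^2$, whose exponent
is $\kappa(2s)$. It provides a nondecreasing process $L_t$, jointly L\'evy
with $\ln G_t$, such that
$V\stackrel{d}{=}G_t^2V+\int_0^tG_{s-}^2dL_s$. Take
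$\boldsymbol\Xi_t=\mathbf W(L_t)$, where $\mathbf W$ is an independent
Brownian motion in $\mathbb{R}^d$. Given $G$, $L$ and $V$, the vector
$G_t\mathbf X+\mathbf I_t$ is a centered isotropic Gaussian with variance
$G_t^2V+\int_0^tG_{s-}^2dL_s$. Its distribution is therefore $F$, which is
Eq.~(\ref{eq:stat}). The statement on independence follows from (b).

\section*{Conclusions}

A multiplicative noise restricts the attainable Tsallis distributions only
through the sign of $\kappa(n-d)$. This condition is needed already for
the tail, and it turns out to be sufficient for the entire spectrum,
whatever the temperature, the mass or the jumps of the noise. The relation
$n=2+E(\gamma)/Var(\gamma)$ of \cite{WW} is its Gaussian, one-dimensional
boundary case. Equation~(\ref{eq:T}) never requires a correlation between
the noises. For the spectrum $p^{d-1}(1+p/nT)^{-n}$ with $d>1$, a
correlation is unavoidable for some noises with sudden losses of momentum.

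The result does not say that a generic additive noise gives a Tsallis
distribution. Once $\gamma$, $q$ and $T$ are fixed, exactly one
independent additive noise does so, namely that of Eq.~(\ref{eq:nu}). A
microscopic model which explains Eq.~(\ref{eq:T}) through Eq.~(\ref{eq:L})
with independent white noises has to reproduce this distribution of kicks.

\end{document}
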